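\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\F}{\mathscr F}
\newcommand{\M}{\mathscr M}
\newcommand{\CH}{\mathbb C\mathbb H}
\newcommand{\A}{\mathbb A}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\tip}{end}

\title[Short edges and moduli spaces of flat tori]{Short edges and the metric completion of moduli spaces of flat tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ghazouani and Pirio proved that the metric completion of a complex hyperbolic moduli space of flat tori with prescribed finite holonomy is a cone-manifold of finite volume, stratified by finite covers of smaller moduli spaces of flat tori and spheres. We give a short proof of their theorem, including the values of the cone angles.

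The proof rests on two elementary facts about Delaunay triangulations. The successive minima of the edge lengths are locally Lipschitz functions on moduli space, with a uniform bound. A triangulation survives when all its short edges are multiplied by the same factor. No case analysis of degenerating sequences and no description of the cusps is needed.
\end{abstract}

\maketitle

\section{\bf INTRODUCTION}

We write $\M_{g,n}$ for the orbifold parametrising compact Riemann surfaces of genus $g$ with $n$ labelled points $p_1,\dots,p_n$.
\begin{center}$\star$\end{center}

Deligne and Mostow \cite{DM} used hypergeometric integrals to put complex hyperbolic structures on $\M_{0,n}$. Thurston \cite{Th} read the points of $\M_{0,n}$ as flat spheres with prescribed cone angles. He showed that the metric completion is a cone-manifold of finite volume, obtained by letting cone points collide.

In any genus, Troyanov's theorem \cite{Tr} identifies $\M_{g,n}$ with the space of flat surfaces, up to scale, having given cone angles $\theta_1,\dots,\theta_n$ subject to the Gau\ss--Bonnet relation. Veech \cite{Ve} showed that fixing the linear holonomy $\rho$ cuts out the leaves $\F_{[\rho]}$ of a foliation, and that the area defines a geometric structure on each leaf. In genus one this structure is complex hyperbolic when
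\begin{equation}\label{angles}
n\ge2,\qquad 2\pi<\theta_1<4\pi,\qquad 0<\theta_i<2\pi\ \ (i\ge2),\qquad \textstyle\sum_i\theta_i=2\pi n .
\end{equation}
The character $\rho$ and its leaf are called \emph{rational} if $\rho$ has finite image. Our purpose is to give a simpler proof of the main theorem of \cite{GP}. We state it together with the details supplied in Theorem 7.1 and \S6.7 of that paper.

\begin{thm*}[Ghazouani--Pirio]
Assume \eqref{angles}. Let $\F=\F_{[\rho]}\subset\M_{1,n}$ be a rational leaf and let $X$ be its metric completion.
\begin{enumerate}
\item One has $X=X_0\sqcup\dots\sqcup X_{n-1}$, where $X_0=\F$ and $X_d$ is a complex hyperbolic orbifold of dimension $n-1-d$ with closure $X_d\sqcup\dots\sqcup X_{n-1}$. The connected components of the $X_d$, called strata, are finite in number. For $d\ge1$, each of them is a finite unramified cover of a component of a rational leaf in $\M_{0,n'}$ with $n'\le n+1$, or in $\M_{1,n'}$ with $n'\le n-1$.
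\item $X$ is a complex hyperbolic cone-manifold of dimension $n-1$ and of finite volume.
\item The cone angle around a stratum of codimension $1$ is computed by a surgery. It equals
\begin{itemize}
\item $\theta_i+\theta_j-2\pi$ when $p_i$ and $p_j$ collide;
\item $\lcm(\theta',\theta'')$ when a curve through $p_1$ is pinched, leaving two cone points of angles $\theta'$ and $\theta''$;
\item $\pi$ when $n=3$ and the three cone points collide.
\end{itemize}
The first two values are halved in the symmetric cases listed in Proposition \ref{P:angles}, which occur only for $n\le 3$.
\end{enumerate}
\end{thm*}

The completion is taken one component at a time, and coverings are coverings of effective orbifolds. As in \cite{GP}, the space $\M_{1,1}$ of tori without curvature counts as a leaf. When a pinching creates two cone points of equal angle, we leave these two points unordered. Remark \ref{R:sym} shows that this convention, and the halving in (3), cannot be avoided.

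Here is the idea. Near a point of $X$, the Delaunay edges split into short ones and long ones. Multiplying the short edges by a common factor does not destroy the triangulation, and this makes a neighbourhood of the point a cone. Letting the factor go to zero collapses the short edges and produces the limit surface. Since the area form has only one positive direction, this surface is connected, and an angle count then determines its type.

\subsection{Organisation of the paper.}
{\bf Section \ref{S:charts}} recalls Veech's charts and Delaunay triangulations. {\bf Section \ref{S:lemmas}} contains the two basic lemmas. Part (1) of the theorem is proved in {\bf Section \ref{S:completion}}, part (2) in {\bf Sections \ref{S:volume}} and {\bf\ref{S:cone}}, and part (3) in {\bf Section \ref{S:angles}}. {\bf Appendix \ref{S:app}} gives a criterion for recognising cone-manifolds.

\subsection{Notes and references.}
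The proof in \cite{GP} occupies Sections 5--9 and two appendices of that paper. It constructs five surgeries, shows case by case that every degenerating Cauchy sequence comes from one of them, and studies the cusps in special coordinates. To our knowledge it is the only earlier proof for $n\ge3$. The case $n=2$ is also treated, by hypergeometric methods, in \cite{GP2}. We use no result of these two papers. We do use Veech's theorem, which defines the metric, together with standard facts on Delaunay triangulations and semi-algebraic sets, Hironaka's theorem and the Schwarz lemma.

Several of the ideas are borrowed. The study of degenerations through Delaunay triangulations goes back to Thurston \cite{Th} and Masur--Smillie \cite{MS}, and is also present in \cite{GP}. The orthogonal projection onto a stratum is Thurston's; compare \cite{CHL}. Lemma \ref{L:minima}(1) is a linear version of the classical fact that a Euclidean minimal spanning tree consists of Delaunay edges. The principle behind Appendix \ref{S:app}, that conical neighbourhoods at all points suffice, is that of Lebedeva--Petrunin \cite{LP}; it is applied to flat K\"ahler metrics in \cite{dBP}. The surgery of Section \ref{S:angles} is a uniform version of those in \cite{Th,GP}; see also \cite{Fu}.

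Bounding a volume by the Schwarz lemma is a standard argument in Hodge theory, see for instance \cite{LS}. Finiteness of the volume is now known for all strata of $k$-differentials \cite{Ng}, and these strata have a smooth compactification \cite{CMZ}, applied to ball quotients in \cite{CMS}. We do not need these deeper results.

\section{\bf LINEAR CHARTS AND DELAUNAY TRIANGULATIONS}\label{S:charts}

Put $\alpha_i=\theta_i/2\pi-1$, and $\alpha_I=\sum_{i\in I}\alpha_i$ for a non-empty set $I\subset\{1,\dots,n\}$. By \eqref{angles}, $|\alpha_I|<1$. Moreover $\alpha_I$ is negative if $1\notin I$, zero if $I=\{1,\dots,n\}$, and positive otherwise.

\subsection{Linear charts.}
Let $\mathcal F$ be the leaf of $\rho$ in Teichm\"uller space and let $\Gamma$ be the stabiliser of $\rho$ in the pure mapping class group, so that $\F=\mathcal F/\Gamma$. Triangulations of a flat surface $N$ have the set $S$ of marked points as their vertex set, and need not be simplicial.

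Let $V=H^1_c(N\setminus S,\mathbb C_\rho)$. Given a triangulation $T$, an element $z\in V$ is the same thing as a choice of a parallel vector $\ell_e(z)$ along each oriented edge $e$, with sum zero around each triangle. We view the $\ell_e$ as linear forms on $V$, defined up to roots of unity, and set $|z|_T=\max_e|\ell_e(z)|$. The sum of the signed areas of the triangles is a Hermitian form $A(z)=\langle z,z\rangle$, which does not depend on $T$.

\begin{thm*}[\cite{Ve}]
If no cone angle lies in $2\pi\mathbb Z$, then $\dim V=2g-2+n$, the leaf $\mathcal F$ is a complex submanifold, and the edge vectors define a $\Gamma$-equivariant local biholomorphism $\dev:\mathcal F\to\mathbf PV$. Under \eqref{angles}, the form $A$ has signature $(1,n-1)$.
\end{thm*}

The first statement also holds for $\M_{1,1}$, with $\dim V=2$. The metric of $\mathcal F$ is pulled back from $\CH^{n-1}=\{A>0\}\subset\mathbf PV$. We normalise it so that, at a vector $z$ with $A(z)=1$, a tangent vector $y\perp z$ has length $\|y\|=\sqrt{-A(y)}$.

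Let $\Omega_T\subset V$ be the set of $z$ whose triangles are positively oriented and have total angle $\theta_i$ at each $p_i$. The second condition only selects some connected components, since $\rho$ fixes the angles modulo $2\pi$. Thus $\Omega_T$ is open and semi-algebraic. Gluing the triangles of $z\in\Omega_T$ gives a surface $N_z\in\mathcal F$ with $\dev N_z=[z]$.

Since $\rho$ has finite image, $\Gamma$ has finite index in the pure mapping class group. This gives the following finiteness principle.

\smallskip
{\bf(F)} \emph{There are finitely many triangulations up to $\Gamma$. Hence the constants in any statement of linear algebra about $A$ and the forms $\ell_e$ of a triangulation can be chosen independently of the triangulation.}
\smallskip

Recall that a semi-algebraic set has finitely many connected components, and that a set defined from semi-algebraic ones by a first-order formula is semi-algebraic \cite[Ch.~2]{BCR}. In particular, a rational leaf has finitely many components in moduli space.

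\subsection{Delaunay triangulations.}
The first two facts below are proved in \cite[\S2]{BS}; see also \cite[\S4]{MS} and \cite{ILTC}.

\smallskip
{\bf(D1)} A flat surface has a canonical decomposition into convex polygons, each inscribed in an immersed disc whose interior avoids $S$. Its subdivisions by diagonals are the \emph{Delaunay triangulations}. A geodesic triangulation is Delaunay if and only if the two angles facing each edge add up to at most $\pi$. The sum is less than $\pi$ for the sides of the polygons.

{\bf(D2)} Any geodesic triangulation can be turned into any given Delaunay triangulation by finitely many flips, each removing an edge whose facing angles add up to at least $\pi$.

{\bf(D3)} If $N'$ is close enough to $N$, some Delaunay triangulation of $N$ remains Delaunay on $N'$.
\smallskip

For (D3), take the planar Delaunay triangulation of each deformed polygon; the strict inequalities along the sides persist. Note also that the circumradius of a Delaunay triangle is the distance from its circumcentre to $S$. It is therefore at most the length of the longest edge of the triangulation.

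\section{\bf TWO LEMMAS ON THE LENGTHS OF EDGES}\label{S:lemmas}

\subsection{Successive minima.}
Let $T$ be a triangulation and let $A(z)=1$. Denote by $W^T_L(z)\subset V^*$ the span of the forms $\ell_e$ with $|\ell_e(z)|\le L$. For $1\le m\le n$, let $\delta^T_m(z)$ be the least $L$ such that $\dim W^T_L(z)\ge m$. This is a function on $\CH^{n-1}$.

\begin{lemma}\label{L:minima}
\begin{enumerate}
\item If $T$ and $T'$ are geodesic triangulations of $N=N_z$ and $T$ is Delaunay, then $W_L^{T'}(z)\subset W^T_L(z)$. Hence $\delta_m(N):=\delta_m^T(z)$ is the same for all Delaunay $T$, and $\delta_m(N)\le\delta^{T'}_m(z)$.
\item There is $\kappa>0$ such that the functions $\arsinh(\delta_m/\kappa)$ are $1$-Lipschitz on $\F$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) An edge removed by a flip as in (D2) faces an angle of at least $\pi/2$. Its form is thus a combination of the forms of two shorter edges, which survive the flip.

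(2) Write $\ell_e=\langle\cdot,\lambda_e\rangle$. By (F), $A(\lambda_e)\ge-\kappa^2$ for some $\kappa>0$ independent of $T$ and $e$. Decompose $\lambda_e=az+\lambda'$ with $\lambda'\perp z$, so that $|a|=|\ell_e(z)|$. For a unit tangent vector $y\perp z$, the Cauchy--Schwarz inequality gives
$$|\ell_e(y)|^2\le -A(\lambda')=|\ell_e(z)|^2-A(\lambda_e)\le|\ell_e(z)|^2+\kappa^2 .$$
So $\arsinh(|\ell_e|/\kappa)$ is $1$-Lipschitz on $\CH^{n-1}$. So is $\arsinh(\delta_m^T/\kappa)$, which is a minimum of maxima of such functions. By (D3), for $N'$ near $N$ one $T$ computes both $\delta_m(N)$ and $\delta_m(N')$. The Lipschitz inequality therefore holds between any point and all nearby points, hence along every path.
\end{proof}

Thus $\delta_1\le\dots\le\delta_n$ extend to continuous real functions on $X$. By (F), all Delaunay edges of a surface of area $1$ have length $O(\delta_n)$. In particular $\delta_n$ is bounded away from zero. Setting $\delta_0=0$, we partition $X$ into the sets
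$$X_d=\{x\in X:\ \delta_d(x)=0<\delta_{d+1}(x)\},\qquad 0\le d\le n-1 .$$

\subsection{Rescaling the short edges.}

\begin{lemma}\label{L:stable}
Given $0<c<L$, there is $\epsilon\in\,]0,c/2[$ with the following property. Let $z\in\Omega_T$ have all circumradii less than $L$, and let each edge be either \emph{short} (of length $<\epsilon$) or \emph{long} (of length $>c$). Suppose that $|z'-z|_T<\epsilon$ and that, for some $t\ge0$,
$$\ell_e(z')=t\,\ell_e(z)\qquad\text{for every short edge }e.$$
Then the triangles with three long sides remain positively oriented for $z'$, with angles bounded below in terms of $c$ and $L$. If $t>0$, then $z'\in\Omega_T$.
\end{lemma}

\begin{proof}
By the law of sines, an angle facing a long side has sine greater than $c/2L$. From $z$ to $z'$, long edges turn by $O(\epsilon/c)$, and short edges do not turn at all if $t>0$. For small $\epsilon$ this gives the first claim, and shows that for $t>0$ every triangle with a long side keeps its orientation. A triangle with three short sides is simply scaled by $t$. The same applies at all points of $[z,z']$, so the cone angles do not change.
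\end{proof}

The hypothesis on $z$ is open. Since $2\epsilon<c$, every triangle is \emph{big} (no short side), \emph{thin} (one short side) or \emph{small} (three short sides).

Let $A(u)>0$, and let $O_T(u)$ be the interior of the set of $z$ such that $]u,z]\subset\Omega_T$. For $z\in O_T(u)$, the path $t\mapsto N_{u+t(z-u)}$ has finite length. As $t\to0$ it converges to a point $\tip(u,z)\in X$. If $z'$ is close to $z$, the paths of $z$ and $z'$ are joined at time $t$ by a segment of length $O(t)$. Hence
\begin{equation}\label{end}
z\longmapsto\tip(u,z)\ \text{ is locally constant on }O_T(u).
\end{equation}

\begin{prop}\label{P:compact}
The sets $\{\delta_n\le L\}\subset X$ are compact, and $X_0=\F$.
\end{prop}

\begin{proof}
It suffices to find a convergent subsequence of any sequence $N_j\in\F$ on which $\delta_n$ is bounded. By (F) we may assume that $N_j=N_{z_j}$, that a fixed $T$ is Delaunay for all $j$, that $A(z_j)=1$ and that $z_j\to u$. For large $j$, Lemma \ref{L:stable} applies near $z_j$, the short edges being those which vanish at $u$. It gives $z_j\in O_T(u)$. This set is semi-algebraic, so by \eqref{end} the point $\tip(u,z_j)$ is constant along a subsequence. Its distance to $N_j$ is at most the length of $[u,z_j]$, which tends to $0$.

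If $\delta_1(N_j)$ stays away from $0$, there is no short edge. Then the lemma gives $u\in\Omega_T$, and the limit lies in $\F$.
\end{proof}

\section{\bf THE METRIC COMPLETION}\label{S:completion}

Fix $x\in X_d$ with $d\ge1$. For $r>0$, the set $B=\F\cap B(x,r)$ is connected, because $X$ is the completion of a length space. Let $\widetilde B$ be a component of its preimage in $\mathcal F$, with stabiliser $\Gamma_x\subset\Gamma$. We decrease $r$ whenever needed. Implied constants may depend on $x$ but not on $r$.

\subsection{The subspace where short edges vanish.}
Let $N=N_z\in\widetilde B$ have area $1$, and let $T$ be a Delaunay triangulation of $N$. By Lemma \ref{L:minima}, $\delta_d(N)=O(r)$, while $\delta_{d+1}(N)$ and $\delta_n(N)$ are close to their positive values at $x$. So the edges of length at most $\delta_d(N)$ span a space $W\subset V^*$ of dimension exactly $d$. By (F), an edge whose form lies in $W$ has length $O(\delta_d(N))$. Every other edge has length at least $\delta_{d+1}(N)$. Thus Lemma \ref{L:stable} applies to $z$, with $c,L,\epsilon$ depending only on $x$.

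By Lemma \ref{L:minima}(1), $W$ does not depend on $T$, and by (D3) it is locally constant in $N$. Its annihilator $V_0\subset V$ is therefore the same for all $N\in\widetilde B$, and is invariant under $\Gamma_x$.

By (F), $z$ lies within $O(r)$ of $V_0$ for $|\cdot|_T$, so $V_0$ contains positive vectors. Hence $V=V_0\oplus V_0^\perp$ and $A$ is negative definite on $V_0^\perp$. A vector of $V_0^\perp$ is determined by its values on the short edges. Using (F) again, we get
\begin{equation}\label{vw}
z=v+w,\qquad v\in V_0,\quad w\in V_0^\perp,\qquad \|w\|\asymp|w|_T\asymp\delta_d(N).
\end{equation}

\subsection{Collapsing the short edges.}
Let $K\subset N$ be the union of the vertices, the short edges and the small triangles. Let $u\in V_0$ be close to $z$, as in Lemma \ref{L:stable} with $t=0$. For $u$, the big triangles are non-degenerate and each thin triangle is flattened onto its two long sides. We glue the big triangles of $u$ by identifying two sides whenever they coincide in $T$ or are joined by a strip of thin triangles. Call the result $\Sigma_u$.

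\begin{lemma}\label{L:collapse}
$\Sigma_u$ is a closed connected flat surface which does not depend on $T$. It lies in a rational leaf $\F'$, for which $V_0$ is the space of edge vectors and $A|_{V_0}$ is the area form. One of the following holds.
\begin{enumerate}
\item All components of $K$ have disc neighbourhoods, and there are at least two of them. Then $\F'\subset\M_{1,n-d}$. A component with vertex set $I$ gives a cone point of angle $2\pi(1+\alpha_I)$.
\item One component has an annular neighbourhood. Its vertex set $I$ contains $1$, and it gives two cone points with $\theta'+\theta''=2\pi\alpha_I$. The other components are as in {\rm(1)}, and $\F'\subset\M_{0,n+2-d}$.
\item $K$ is connected and has a disc neighbourhood. Then $\F'=\M_{1,1}$ and $d=n-2$.
\end{enumerate}
\end{lemma}

We label each cone point of $\Sigma_u$ by the corresponding set $I$.

\begin{proof}
\emph{Connectedness.} For each component of $N\setminus K$, let $u_i\in V_0$ agree with $u$ on the long edges of that component and vanish on all other edges. On $V_0$, the form $A$ is the sum of the areas of the big triangles. So the $u_i$ are non-zero, pairwise orthogonal, and satisfy $A(u_i)\ge0$. One of them is positive, and the orthogonal complement of a positive vector is negative definite. Hence $N\setminus K$ is connected, and it contains a big triangle.

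In particular no strip of thin triangles closes up, and $\Sigma_u$ is a closed connected surface. The complement of its vertices is homeomorphic to $N\setminus K$, and its holonomy is the restriction of $\rho$. An element of $V_0$ is the same thing as a system of edge vectors for the triangles of $\Sigma_u$.

\emph{Angles.} Let $K_0$ be a component of $K$, with vertex set $I$, with $a$ edges and $b$ triangles. The boundary circles of a regular neighbourhood of $K_0$ correspond to vertices of $\Sigma_u$; let $\theta'_j$ be their angles. There are $2a-3b$ thin triangles with short side in $K_0$. Add up the angles at the vertices of $K_0$ in the surface $N_{u+t(z-u)}$, and let $t\to0$. This gives $\sum_{i\in I}\theta_i=\pi b+\pi(2a-3b)+\sum_j\theta'_j$, that is,
$$\textstyle\sum_j\theta'_j=2\pi\big(\chi(K_0)+\alpha_I\big).$$
The left side is positive and $\alpha_I<1$. So either $\chi(K_0)=1$, or $\chi(K_0)=0$ and $\alpha_I>0$. The second case forces $1\in I$, so it occurs at most once, and the annulus does not separate $N$.

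This yields the three cases. In (1) and (2) no angle lies in $2\pi\mathbb Z$, and the number $n'$ of vertices is given by $n-d=\dim V_0=2g'-2+n'$. In (3) there is one vertex, of angle $2\pi$, and $\dim V_0=2$.

\emph{Independence of $T$.} Each chord of a Delaunay polygon is an edge of some Delaunay triangulation, so it is short or long. Passing from $z$ to $u$ merges the vertices joined by short chords, and any three remaining vertices span a positively oriented triangle. The polygon thus becomes a point, a segment or a convex polygon. In the last case it is tiled by the big triangles of $T$, whichever $T$ was chosen.
\end{proof}

\subsection{The apex and the rays.}

\begin{prop}\label{P:apex}
The map $\col:B\to\F'$, $N\mapsto\Sigma_v$, has a limit $\Sigma_x\in\F'$ at $x$. There is a point $\xi\in\mathbf PV_0$, fixed by $\Gamma_x$, such that $\dev N\to\xi$ as $N\to x$ in $\widetilde B$. For a small ball $D\subset\mathbf PV_0$ centred at $\xi$, the map $u\mapsto\Sigma_u$ identifies $D/\Aut(\Sigma_x)$ with a neighbourhood of $\Sigma_x$, and $\Gamma_x$ acts on $D$ through a subgroup $G$ of $\Aut(\Sigma_x)$.
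\end{prop}

\begin{proof}
By (D3), $\col$ is given in local charts by the orthogonal projection onto $\mathbf PV_0$, so it is $1$-Lipschitz. Its image lies in a compact part of $\F'$, because the triangles of $\Sigma_v$ have bounded sides and angles bounded below. Hence the limit $\Sigma_x$ exists.

For small $r$, the ball of radius $r$ about $\Sigma_x$ is the quotient of a round ball by the finite group $\Aut(\Sigma_x)$, and it contains $\col(B)$. For each $N\in\widetilde B$, the chart $u\mapsto\Sigma_u$ near $v$ identifies this round ball, up to $\Aut(\Sigma_x)$, with a ball $D\subset\mathbf PV_0$. The centre $\xi$ of $D$ is thus well defined. It depends on $N$ in a locally constant and equivariant way, so it is constant and fixed by $\Gamma_x$. The map $D\to\F'$ is $\Gamma_x$-invariant, which gives $G$. Finally $\dist([v],\xi)=\dist(\col N,\Sigma_x)$ tends to $0$ as $N\to x$, and so does $w$ by \eqref{vw}.
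\end{proof}

We call $\xi$ the \emph{apex} of $x$, and use the same letter for a representative with $A(\xi)=1$. An affine chart of $\mathbf PV$ will be viewed as an affine hyperplane of $V$, with any Euclidean norm $|\cdot|$.

\begin{prop}\label{P:rays}
Let $\A$ be an affine chart containing $\xi$. There is a ball $U\subset\A$ centred at $\xi$ such that the following holds for small $r$. Let $N\in\widetilde B$, let $z\in\A$ represent $\dev N$, and let $u\in U\cap V_0$. Then the part in $U$ of the open ray from $u$ through $z$ lifts to a path in $\mathcal F$ through $N$. At its end $u$, this path converges in $X$ to a point $\Phi(u)$ which does not depend on $N$. The map $\Phi$ is Lipschitz, $\dist(N,\Phi(u))=O(|z-u|)$, and $\Phi(\xi)=x$.
\end{prop}

\begin{proof}
Let $T$ be Delaunay for $N$. Since $\dist(\dev N,\xi)=O(r)$, the number $|\xi|_T$ is bounded. By (F), the norms $|\cdot|_T$ which arise in this way are uniformly equivalent to a fixed norm on $V$. The vector $z'=u+t(z-u)$ satisfies $\ell_e(z')=t\ell_e(z)$ for every short edge. So if $U$ is small, Lemma \ref{L:stable} gives $z'\in\Omega_T$ whenever $t>0$ and $z'\in U$. This provides the lift, and shows that $z\in O_T(u)$.

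By \eqref{end} and (D3), $\Phi(u)=\tip(u,z)$ is locally constant in $N$, hence constant on $\widetilde B$. Its distance to $N$ is at most the length of $[u,z]$. Letting $N\to x$ gives $\Phi(\xi)=x$. For $u,u'\in U\cap V_0$, the segment from $u+t(z-u)$ to $u'+t(z-u')$ lies in $\Omega_T$, so $\Phi$ is Lipschitz.
\end{proof}

The natural chart at $x$ is $\A_x=\{z:\langle z,\xi\rangle=1\}$, with the norm $\|\cdot\|$ of $\xi^\perp$. It is the ball model centred at $\xi$. The group $\Gamma_x$ acts on it by unitary maps, and $z\mapsto v$ preserves it.

\subsection{The strata.}
The functions $\delta_m$ are defined on $\F'$ as they are on $\F$, and Lemma \ref{L:minima} holds there with the same proof.

\begin{lemma}\label{L:limit}
There are surfaces $N\in\widetilde B$, arbitrarily close to $x$, whose big triangles give a Delaunay triangulation of $\Sigma_x$. Moreover $\delta_{d+m}(x)=\delta_m(\Sigma_x)$ for $1\le m\le n-d$.
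\end{lemma}

\begin{proof}
Let $N_j\to x$ in $\widetilde B$. The big triangles of $N_j$ triangulate $\Sigma_x=\Sigma_\xi$ with edges of bounded length. There are finitely many such triangulations, so we may assume that they all equal $T'$.

An edge of $T'$ comes from a strip of $h\ge0$ thin triangles between two big ones. Let $\beta,\beta'$ be the angles of the big triangles facing the strip. In a thin triangle, the two angles facing the long sides add up to $\pi-o(1)$. Summing the inequalities (D1) over the $h+1$ long edges of the strip gives $\beta+\beta'\le\pi+o(1)$. So $T'$ is Delaunay on $\Sigma_x$.

The formula follows, because $V^*/W=V_0^*$ and the lengths of the long edges converge to those of the edges of $T'$.
\end{proof}

\begin{prop}\label{P:strata}
$X_d$ is a complex hyperbolic orbifold of dimension $n-1-d$ with finitely many components. On each of them, $x\mapsto\Sigma_x$ is a finite, locally isometric covering of a component of a leaf listed in Lemma \ref{L:collapse}.
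\end{prop}

\begin{proof}
Work in $\A_x$. The Lipschitz map $B\to D/G$, $N\mapsto v$, extends continuously to a map $\Psi$ on $B(x,r)$. Let $u\in D$ be close to $\xi$. Along a ray ending at $u$, we have $v\to u$ and $w\to0$. So $\Psi(\Phi(u))$ is the class of $u$, and $\Phi(u)\in X_d$ by \eqref{vw}.

Conversely, let $y\in X_d$ be close to $x$ and let $N\to y$. Then $\dist(N,\Phi(v))=O(\|w\|)$ tends to $0$. As $\Phi$ is continuous and $G$-invariant, $y=\Phi(\Psi(y))$. Therefore $\Phi$ identifies $D/G$ with $X_d$ near $x$. The short edges for $y=\Phi(u)$ are those for $x$, so $\Sigma_y=\Sigma_u$. Thus $y\mapsto\Sigma_y$ is locally the orbifold covering $D/G\to D/\Aut(\Sigma_x)$.

This map is also proper. Indeed, if $\Sigma_y$ stays in a compact set, Lemma \ref{L:limit} bounds $\delta_n(y)$ from above and $\delta_{d+1}(y)$ from below. By Proposition \ref{P:compact}, $y$ then stays in a compact subset of $X_d$. Being proper and locally a covering, the map is a finite covering over each component of its target that it meets. Finally, only finitely many leaves $\F'$ occur, since their holonomies take values in $\operatorname{Im}\rho$, and each has finitely many components.
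\end{proof}

\begin{prop}\label{P:closure}
The closure of $X_d$ is $X_d\sqcup\dots\sqcup X_{n-1}$.
\end{prop}

\begin{proof}
This union is the closed set $\{\delta_d=0\}$. So it suffices to show that our point $x\in X_d$ lies in the closure of $X_{d-1}$.

Work in $\A_x$. For small $s>0$, let $Y\subset B(x,r)$ be the set where $v=\xi$ and $\|w\|=s$. It is non-empty by Lemma \ref{L:stable}, and lies within $O(s)$ of $x$ by Proposition \ref{P:rays}. It is compact, and $\delta_d>0$ on it by \eqref{vw}. Let $d'<d$ be the largest index such that $Y$ meets $X_{d'}$. Let $y$ minimise $\delta_{d'+1}$ on the compact set $Y\cap X_{d'}$.

Denote by $V_y\supset V_0$, $\eta$ and $\Phi_y$ the subspace, the apex and the parametrisation attached to $y$. (If $d'=0$, then $V_y=V$ and $\Phi_y$ is a local inverse of $\dev$.) By Lemmas \ref{L:limit} and \ref{L:minima}(1), there is an edge $e$ such that
$$\delta_{d'+1}(\Phi_y(u))\le|\ell_e(u)|/\sqrt{A(u)}\qquad\text{for }u\in V_y\text{ near }\eta,$$
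with equality at $\eta$. Since $\delta_{d'+1}(y)\le\delta_d(y)$, this edge is short for $x$.

Take $u=\xi+w$ with $w\in V_y\cap V_0^\perp$ and $\|w\|=s$. Then $\Phi_y(u)\in Y\cap X_{d'}$, $A(u)=1-s^2$ and $\ell_e(u)=\ell_e(w)$. Thus $|\ell_e|$ has a positive local minimum on a round sphere in a complex vector space of dimension $d-d'$. This is possible only if $d-d'=1$.
\end{proof}

Propositions \ref{P:compact}, \ref{P:strata} and \ref{P:closure} prove part (1) of the theorem.

\section{\bf THE VOLUME IS FINITE}\label{S:volume}

\begin{prop}
The complex hyperbolic volume of $\F$ is finite.
\end{prop}

\begin{proof}
Let $\rho^k=1$. The holonomy of a flat torus takes values in the $k$-th roots of unity if and only if its metric is $|q|^{2/k}$ for a meromorphic $k$-differential $q$. This happens exactly when the divisor $\sum k\alpha_ip_i$ is principal, which is a closed algebraic condition on $\M_{1,n}$. On the locus so defined the holonomy is locally constant, so $\F$ is a union of connected components of it. After adding a level $3$ structure, we obtain a finite cover of $\F$ which is a smooth quasi-projective variety.

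By Hironaka's theorem \cite{Hi}, this variety is the complement of a normal crossing divisor in a compact complex manifold. It therefore has finitely many charts of the form $(\Delta^*)^a\times\Delta^b$, where $\Delta$ is the unit disc, whose subsets $\{|t_i|<1/2\text{ for all }i\}$ still cover it.

On the universal cover of such a chart, $\dev$ is a holomorphic map from a polydisc to the ball. By the Schwarz lemma, the length of each coordinate vector is at most a constant times its Poincar\'e length. By Hadamard's inequality, the volume form is then at most a constant times the product of the Poincar\'e area forms of the factors. These are integrable on $\{|t|<1/2\}$, both for $\Delta$ and for $\Delta^*$.
\end{proof}

The strata of positive codimension have measure zero, so $X$ has finite volume.

\section{\bf THE CONE-MANIFOLD STRUCTURE}\label{S:cone}

The terminology of this section is explained in Appendix \ref{S:app}.

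\begin{prop}
$X$ is a complex hyperbolic cone-manifold of dimension $n-1$.
\end{prop}

\begin{proof}
Points of $\F$ have neighbourhoods which are quotients of balls by finite unitary groups, and the argument below applies to them trivially. Let $x\in X\setminus\F$. Since $\Gamma_x$ acts on $\A_x$ by unitary maps, this chart gives $B$ a Euclidean structure. Its metric is bi-Lipschitz to the complex hyperbolic one, so the two completions agree near $x$.

Proposition \ref{P:rays}, with $\A=\A_x$ and $u=\xi$, says that $x$ is conical for this structure. Its link $\Lambda$ is modelled on $(S^{2n-3},\mathrm U(n-1))$. The completion $\overline\Lambda$ is homeomorphic to a small sphere about $x$, so it is compact by Proposition \ref{P:compact}.

Now let $y\in X\setminus\F$ be close to $x$. Propositions \ref{P:apex} and \ref{P:rays}, applied at $y$ \emph{in the same chart} $\A_x$, say that $y$ is conical for the same Euclidean structure. Moreover $y$ develops into one of the countably many complex hyperplanes $\ker\ell_e$. By Lemma \ref{L:criterion}, $\overline\Lambda$ is an $(S^{2n-3},\mathrm U(n-1))$-cone-manifold.

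In $\A_x$, the rays from $\xi$ are complex hyperbolic geodesics, and the hyperbolic distance to $\xi$ is a function of the Euclidean one. So a small ball about $x$ is the complex hyperbolic cone over $\overline\Lambda$.
\end{proof}

This completes the proof of part (2).

\section{\bf THE CONE ANGLES IN CODIMENSION 1}\label{S:angles}

Let $x\in X_1$ be generic in its stratum, so that $\Aut(\Sigma_x)$ acts trivially on $D$. In $\A_x$, the slice $\{v=\xi\}$ is the two-dimensional cone normal to the stratum. Take $N=N_{\xi+w}$ in this slice. The cone angle $\Theta$ is the least $\omega>0$ such that the lift of $s\mapsto\xi+e^{is}w$, $0\le s\le\omega$, ends at a surface isomorphic to $N$.

A component of $K$ with one vertex and $\chi=1$ has as many edges as triangles, hence none. So Lemma \ref{L:collapse} with $d=1$ shows that exactly one component $K_0$ is not a point. It gives one or two \emph{new vertices} of $\Sigma_x$, in one of three ways:
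\begin{itemize}
\item \emph{collision}: $n\ge3$, $K_0$ has two vertices $p_i,p_j$, and the new angle is $\theta_i+\theta_j-2\pi$;
\item \emph{pinching}: $K_0$ is annular with the single vertex $p_1$, and the new angles satisfy $\theta'+\theta''=\theta_1-2\pi$;
\item \emph{kite}: $n=3$, $K_0$ has three vertices, and the new angle is $2\pi$.
\end{itemize}
Let $\Theta_0$ be the least positive common multiple of the new angles.

\begin{prop}\label{P:angles}
One has $\Theta=\Theta_0$, except in the following cases, where $\Theta=\Theta_0/2$:
\begin{enumerate}
\item the kite;
\item a collision with $n=3$, when the two cone points of $\Sigma_x$ differ by a point of order $2$;
\item a pinching with $n=2$ and $\theta'=\theta''$, when the two gluing angles defined in the proof differ by $\theta'/2$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{The surgery.} Develop the chain of triangles of $N$ which surrounds $K_0$ on the side of a given new vertex. Its affine holonomy is a rotation by the new angle, whose centre tends to the developed new vertex as $N\to x$. In the kite case the holonomy is trivial, because the loop is a commutator in a translation surface; we then take the developed $p_1$ as centre. A circle of small fixed radius about the centre gives a closed curve in $N$, with a collar isometric to a round annulus in a cone. These one or two circles bound a \emph{core} $Q\supset K_0$. Replacing $Q$ by the tips of the cones yields a surface $\Sigma_{v'}$ with $v'\in V_0$.

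For $\lambda=te^{i\omega}$ with $0<t\le1$ and $\omega\in\mathbb R$, shrink $Q$ by the factor $t$, extend its collars back to the original radius, and glue it in again after turning each circle by $\omega$. The resulting surface $N(\lambda)$ has the same linear holonomy as $N$. Splitting each edge vector at the centres shows that its coordinates are $v'+\lambda w'$, with $w'$ independent of $\lambda$.

The same core can be inserted into $\Sigma_u$ for all $u\in V_0$ near $v'$, with the same $w'$. Comparing areas gives $A(u+\lambda w')=A(u)-\mathrm{const}\cdot|\lambda|^2$. Hence $w'\perp V_0$, so $v'=\xi$ and $w'=w$. Therefore $s\mapsto N(e^{is})$ is the lift which defines $\Theta$.

\emph{The period.} Clearly $N(e^{i\Theta_0})$ is isomorphic to $N$. Conversely, an isomorphism $N\to N(e^{i\omega})$ preserves the cores, so it induces an automorphism $f$ of $\Sigma_x$. If $f$ is the identity, we get an isometry of $Q$ which fixes its cone points and turns each boundary circle by $-\omega$. Capped off by discs, $Q$ is a sphere with at least three marked points, namely its cone points and the centres of the discs. So this isometry is trivial, and $\omega\in\Theta_0\mathbb Z$. In particular $\Theta=\Theta_0$ if $\Aut(\Sigma_x)$ is trivial.

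\emph{Symmetries.} Marked tori with a non-trivial automorphism form families of dimension at most $1$. So if $\Sigma_x$ is a torus, a generic $f\ne1$ exists exactly in cases (1) and (2), and it is the elliptic involution. It turns the tip by half its angle, hence extends to an isomorphism $N\to N(e^{i\Theta_0/2})$.

If $\Sigma_x$ is a sphere, an automorphism $f\neq1$ must exchange the two new vertices and fix $p_2,\dots,p_n$. Generically this happens only for $n=2$ and $\theta'=\theta''$. In that case $Q$ also has a unique involution exchanging its two boundary circles. Choose origins on the circles which are exchanged by the involutions of $\Sigma_x$ and of $Q$. The gluing is then described by two angles $(a',a'')\in(\mathbb R/\theta'\mathbb Z)^2$. The map $f$ extends to an isomorphism $N\to N(e^{i\omega})$ if and only if $(a'+\omega,a''+\omega)=(a'',a')$. This has a solution $\omega\notin\theta'\mathbb Z$ exactly when $a'-a''=\theta'/2$, and then $\omega\equiv\theta'/2$.
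\end{proof}

This proves part (3). In the three cases, inserting the core is what \cite{GP} calls Thurston's surgery, the Devil's surgery and the kite surgery.

\begin{rem}\label{R:sym}
Take $n=3$ and $\theta_2=\theta_3$, and consider the tori on which $p_2+p_3=2p_1$. Dividing by the elliptic involution identifies them with flat spheres of angles $(\theta_1/2,\theta_2,\pi,\pi,\pi)$, the last three points being unordered.

When the second point meets one of the last three, Thurston's cone angle is $\theta_2-\pi$. This is half of $\theta_2+\theta_3-2\pi$, in agreement with case (2). When the first point meets one of the last three, we get a pinching stratum $\M_{0,4}/(\mathbb Z/2)$. Its underlying curve is $\mathbb C^*$, so it does not cover $\M_{0,4}$. This is why two new vertices of equal angle must be left unordered.
\end{rem}

\appendix
\section{\bf Recognising cone-manifolds}\label{S:app}

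We use Thurston's inductive definition \cite{Th}, as in \cite{GP}; see also \cite{Mc}. Let $H$ be a group of isometries of a model space $\mathbb X$. In dimension $1$, an \emph{$(\mathbb X,H)$-cone-manifold} is an $(\mathbb X,H)$-manifold. In higher dimension, every point must have a neighbourhood isomorphic to a cone over a compact connected $(\mathbb X_p,H_p)$-cone-manifold. Here $\mathbb X_p$ is the sphere of directions at a point $p\in\mathbb X$ and $H_p$ is the stabiliser of $p$.

Let $M$ be a connected Euclidean orbifold of dimension at least $2$, with completion $\overline M$. Call $y\in\overline M$ \emph{conical} if, for small $s$, the punctured ball $M\cap B(y,s)\setminus\{y\}$ is a cone with apex $y$ over a connected spherical orbifold, its \emph{link}. This amounts to two conditions on the punctured ball:
\begin{itemize}
\item the developing map has a limit $\eta$ at $y$, fixed by the holonomy;
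\item each open radius of $B(\eta,s)$ lifts, through any point above it, to a path converging to $y$.
\end{itemize}
Points of $M$ are always conical.

\begin{lemma}\label{L:criterion}
Let $\mathbb S$ be the unit sphere of a Euclidean space $E$ of dimension at least $2$, and let $H\subset\mathrm{SO}(E)$. Let $\Lambda$ be a connected $(\mathbb S,H)$-orbifold with compact completion, and let $M$ be the Euclidean cone over $\Lambda$. Assume that, near the apex,
\begin{enumerate}
\item[(a)] every point of $\overline M$ is conical;
\item[(b)] $\overline M\setminus M$ develops into a countable union of affine subspaces of codimension at least $2$.
\end{enumerate}
Then $\overline\Lambda$ is an $(\mathbb S,H)$-cone-manifold.
\end{lemma}

\begin{proof}
By homothety, (a) and (b) hold everywhere. We argue by induction on $\dim E$. If $\dim E=2$, then $\Lambda$ is a manifold, because $H$ preserves the orientation. A point of $\overline\Lambda\setminus\Lambda$ would give a whole ray in $\overline M\setminus M$, contrary to (b). So $\overline\Lambda=\Lambda$ is a circle.

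Let $\dim E>2$, and let $y\in\overline\Lambda\subset\overline M$ develop to $\eta\in\mathbb S$. Near $y$ the holonomy lies in $H_\eta$. Hence the preimage $M'$ of the affine hyperplane $\eta+\eta^\perp$ is well defined there. The homotheties of $M$ identify a neighbourhood of $y$ with the product of $M'$ and an interval, and identify $M'$ with a neighbourhood of $y$ in $\Lambda$. These identifications are bi-Lipschitz, so they extend to the completions.

A line which meets a hyperplane in two points lies in it. So each point of $\overline{M'}$ near $y$, being conical in $\overline M$, is conical in $\overline{M'}$. In particular $M'$ is, near $y$, the cone over a connected orbifold $\Lambda'$ modelled on the unit sphere of $\eta^\perp$ with group $H_\eta$. It satisfies (a), and $\overline{\Lambda'}$ is compact.

It also satisfies (b). Indeed, the ray through a point of $\overline{M'}\setminus M'$ lies in $\overline M\setminus M$. It therefore develops into one of the given subspaces, which is then linear and transverse to $\eta+\eta^\perp$.

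By induction, $\overline{\Lambda'}$ is a cone-manifold. Central projection sends the radii from $\eta$ to arcs of great circles. So a neighbourhood of $y$ in $\overline\Lambda$ is the spherical cone over $\overline{\Lambda'}$.
\end{proof}

\begin{thebibliography}{ILTC}

\bibitem[BCR]{BCR} J. Bochnak, M. Coste, M.-F. Roy, \emph{Real algebraic geometry}, Springer, 1998.

\bibitem[BS]{BS} A. Bobenko, B. Springborn, \emph{A discrete Laplace--Beltrami operator for simplicial surfaces}, Discrete Comput. Geom. 38 (2007); arXiv:math/0503219.

\bibitem[dBP]{dBP} M. de Borbon, D. Panov, \emph{Polyhedral K\"ahler cone metrics on $\mathbb C^n$ singular at hyperplane arrangements}, arXiv:2106.13224.

\bibitem[CHL]{CHL} W. Couwenberg, G. Heckman, E. Looijenga, \emph{Geometric structures on the complement of a projective arrangement}, Publ. Math. IH\'ES 101 (2005).

\bibitem[CMS]{CMS} M. Costantini, M. M\"oller, J. Schwab, \emph{Chern classes of linear submanifolds with application to spaces of $k$-differentials and ball quotients}, arXiv:2303.17929.

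\bibitem[CMZ]{CMZ} M. Costantini, M. M\"oller, J. Zachhuber, \emph{The area is a good enough metric}, arXiv:1910.14151.

\bibitem[DM]{DM} P. Deligne, G. D. Mostow, \emph{Monodromy of hypergeometric functions and non-lattice integral monodromy}, Publ. Math. IH\'ES 63 (1986).

\bibitem[Fu]{Fu} K. Fu, \emph{Uniform length estimates for trajectories on flat cone surfaces}, arXiv:2409.14188.

\bibitem[GP]{GP} S. Ghazouani, L. Pirio, \emph{Moduli spaces of flat tori with prescribed holonomy}, Geom. Funct. Anal. 27 (2017); arXiv:1604.01812.

\bibitem[GP2]{GP2} S. Ghazouani, L. Pirio, \emph{Moduli spaces of flat tori and elliptic hypergeometric functions}, arXiv:1605.02356.

\bibitem[Hi]{Hi} H. Hironaka, \emph{Resolution of singularities of an algebraic variety over a field of characteristic zero}, Ann. of Math. 79 (1964).

\bibitem[ILTC]{ILTC} C. Indermitte, T. Liebling, M. Troyanov, H. Cl\'emen\c con, \emph{Voronoi diagrams on piecewise flat surfaces and an application to biological growth}, Theoret. Comput. Sci. 263 (2001).

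\bibitem[LP]{LP} N. Lebedeva, A. Petrunin, \emph{Local characterization of polyhedral spaces}, arXiv:1402.6670.

\bibitem[LS]{LS} Z. Lu, X. Sun, \emph{Weil--Petersson geometry on moduli space of polarized Calabi--Yau manifolds}, arXiv:math/0510020.

\bibitem[Mc]{Mc} C. McMullen, \emph{The Gauss--Bonnet theorem for cone manifolds and volumes of moduli spaces}, Amer. J. Math. 139 (2017).

\bibitem[MS]{MS} H. Masur, J. Smillie, \emph{Hausdorff dimension of sets of nonergodic measured foliations}, Ann. of Math. 134 (1991).

\bibitem[Ng]{Ng} D.-M. Nguyen, \emph{Volume forms on moduli spaces of $d$-differentials}, arXiv:1902.04830.

\bibitem[Th]{Th} W. Thurston, \emph{Shapes of polyhedra and triangulations of the sphere}, Geom. Topol. Monogr. 1 (1998); arXiv:math/9801088.

\bibitem[Tr]{Tr} M. Troyanov, \emph{Les surfaces euclidiennes \`a singularit\'es coniques}, Enseign. Math. 32 (1986).

\bibitem[Ve]{Ve} W. Veech, \emph{Flat surfaces}, Amer. J. Math. 115 (1993).

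\end{thebibliography}

\end{document}
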